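\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{section}

\begin{document}

\title[Poisson spacings for $n^2\alpha$]{Poisson spacings for $n^2\alpha$ without conditions on the denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\alpha$ be irrational and let $\beta_1<\dots<\beta_N$ be the fractional parts of $n^2\alpha$, $1\le n\le N$, extended by $\beta_{N+i}=\beta_i+1$. One asks whether these numbers resemble independent random points on the scale $1/N$. We say that the \emph{spacings are Poissonian} along a sequence $N=N_j\to\infty$ if, for every $k$, the empirical distribution of the vectors
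\begin{equation}\label{gaps}
N(\beta_{i+1}-\beta_i,\dots,\beta_{i+k}-\beta_{i+k-1}),\qquad 1\le i\le N,
\end{equation}
tends weakly to $e^{-x_1-\dots-x_k}\,dx_1\cdots dx_k$ on $[0,\infty)^k$.

The usual route to such a law is through correlations. Let $\langle x\rangle$ be the representative of $x\bmod 1$ in $[-\frac12,\frac12)$. For $\CA\subset\{1,\dots,N\}$ and a \emph{box} $I=I_2\times\dots\times I_m$, that is, a product of bounded intervals, put
$$
R^{(m)}_{\CA}(N,\alpha,I)=\frac1N\#\Big\{\text{distinct } n_1,\dots,n_m\in\CA:\ N\langle (n_i^2-n_1^2)\alpha\rangle\in I_i\ \ (i\ge2)\Big\}.
$$
The subscript is dropped when $\CA=\{1,\dots,N\}$. The $m$-level correlation is \emph{Poissonian} if it tends to $\vol(I)$ for every box.

Rudnick and Sarnak \cite{RS} proved this for $m=2$ and almost all $\alpha$; see also \cite{HB}. Triple correlations at longer range are treated in \cite{TW}, and the sequence $n^d\alpha$, with $d$ large in terms of $m$, in \cite{LRT}. To obtain the spacings in this way one needs all levels at once. Rudnick, Sarnak and Zaharescu \cite[Theorem 1]{RSZ} obtained them, along a subsequence, when $|\alpha-b_j/q_j|<q_j^{-3}$ for infinitely many \emph{primes} $q_j$. For a general denominator write
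$$
q=\tilde q\,v^2,\qquad \tilde q\ \text{square-free}.
$$
They announced, and Zaharescu \cite{Z} proved, that for approximants of this quality there is a sequence $N_j=q_j^{1+o(1)}$ with Poissonian correlations exactly when $v_j=q_j^{o(1)}$. The same condition governs higher powers \cite{FKZ}.

For the correlations, then, a condition on the denominators is unavoidable. It was suggested in \cite{RSZ} that the clusters responsible might be too rare to affect the spacings. Our main result is that the spacings require no such condition.

\begin{thm}\label{thm:1}
Let $\alpha$ be irrational, and suppose that there are reduced fractions $b_j/q_j$ with $q_j\to\infty$ and
\begin{equation}\label{hyp}
\Big|\alpha-\frac{b_j}{q_j}\Big|\le q_j^{-3+o(1)}.
\end{equation}
Then there is a sequence $N_j$, with $\log N_j/\log q_j\to1$, along which the spacings and the pair correlation of $n^2\alpha\bmod1$ are Poissonian. The correlations of all levels are Poissonian once a suitable set of $o(N_j)$ indices is omitted, and this set may be taken empty if $v_j=q_j^{o(1)}$.
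\end{thm}

The last clause recovers the positive results just quoted for $n^2\alpha$. The theorem covers every $\alpha$ of irrationality exponent at least $3$, for instance $\sum_k2^{-3^k}$ and all Liouville numbers. It also covers the number constructed in \cite[Theorem 2(a)]{RSZ}, whose $5$-level correlation tends to infinity along the full sequence.

For prime denominators, the $o(1)$ in \eqref{hyp} is already allowed by the method of \cite{RSZ}. We show next that nothing more is possible: the exponent $3$ in their theorem is optimal.

\begin{thm}\label{thm:2}
Let $m\ge11$ and $2<\sigma<3-\frac{12}{m+2}$. There are an irrational $\alpha$ and $c>0$ such that $|\alpha-b_j/q_j|<q_j^{-\sigma}$ for infinitely many fractions with $q_j$ prime, while
$$
R^{(m)}(N,\alpha,[-1,1]^{m-1})\ge N^c\qquad\text{for all large }N.
$$
\end{thm}

On the other side, \cite[Theorem 3]{RSZ} gives a subsequence with Poissonian $m$-level correlation whenever $\sigma>3-\frac3{2m}$. The critical exponent for level $m$ therefore falls short of $3$ by an amount of exact order $1/m$.

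Theorem~\ref{thm:1} rests on a result about $bn^2\bmod q$ for an arbitrary modulus. Let $d(q)$ be the number of divisors of $q$.

\begin{thm}\label{thm:3}
For each $m\ge2$ there are $\delta_m,C_m>0$ with the following property. Let $q=\tilde qv^2$, $(b,q)=1$ and $q^{1-\delta_m}\le N\le q/2$. Put
$$
s=q/N,\qquad \CA=\{1\le n\le N:\ (n,v)\le s\}.
$$
Then $|\CA|\ge N(1-d(q)/s)$, and for every box $I$,
$$
R^{(m)}_{\CA}(N,b/q,I)=\vol(I)+O_{m,I}\big(d(q)^{C_m}s^{-1/2}\big).
$$
\end{thm}

We can also say when the omitted indices matter.

\begin{thm}\label{thm:4}
In the situation of Theorem~\ref{thm:3}, let $X=v^{m-2}/s^{m-1}$.

(a) With a suitable $C_m$,
$$
R^{(m)}(N,b/q,I)=\vol(I)+O_{m,I}\big(d(q)^{C_m}(s^{-1/2}+X^{1/m}+X)\big).
$$

(b) If $0\in I$ and $v\ge2ms$, then $R^{(m)}(N,b/q,I)\gg_m X$.
\end{thm}

Within this range, the transition from Poissonian behavior to divergence at level $m\ge3$ thus occurs at $N=q\,v^{-(m-2)/(m-1)}$, up to a factor $q^{o(1)}$. Part (b) is a variant of the divergence principle of \cite{RSZ}.

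The passage to a rational approximant, and from there to exponential sums on curves, is taken from \cite{RSZ}. Weil's bound handles the primes dividing $q$ exactly once. In \cite{FKZ} the other primes are estimated trivially, which requires $v$ to be small. Here we obtain cancellation from $v$ itself, by the classical stationary phase method for prime powers, and we bound the number of stationary points by means of a norm form. Deleting a sparse set of indices has a precedent in the removal of the squares from $\sqrt n\bmod1$ in \cite{EMV}. For the complete set of squares modulo $q$, see \cite{KR,K}.

One would like Poissonian spacings along a subsequence for \emph{every} irrational $\alpha$. We do not prove this. Numbers of irrationality exponent below $3$, and so almost all numbers, lie outside Theorem~\ref{thm:1}, and Theorem~\ref{thm:2} is an obstruction only for correlations. Also, our $\delta_m$ is exponentially small in $m$, whereas for primes any $\delta_m<1/(2m)$ is available in \cite{RSZ}.

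\section{From correlations to spacings}

Both parts of the following lemma are standard; compare \cite[Section 2]{RSZ} and \cite[Appendix A]{KR}. In it $N\to\infty$ along a sequence, and $\alpha$, $\alpha'$, $\CA$ may depend on $N$.

\begin{lem}\label{lem:comp}
(a) Suppose that $N^3|\alpha-\alpha'|\to0$. If $R^{(m)}_\CA(N,\alpha',\cdot)$ is Poissonian, then so is $R^{(m)}_\CA(N,\alpha,\cdot)$.

(b) Suppose that $\alpha$ is irrational, $|\CA|\sim N$, and $R^{(m)}_\CA(N,\alpha,\cdot)$ is Poissonian for every $m$. Then the spacings \eqref{gaps} of the full sequence are Poissonian.
\end{lem}

\begin{proof}
(a) Replacing $\alpha'$ by $\alpha$ moves every point by $o(1/N)$. So $R^{(m)}_\CA(N,\alpha,I)$ eventually lies between the correlations for $\alpha'$ of a slightly smaller box (possibly empty) and a slightly larger one.

(b) Choose $n\in\CA$ uniformly at random. For a bounded interval $J$, let $Z(J)$ count the $n'\in\CA\setminus\{n\}$ with $N\langle(n'^2-n^2)\alpha\rangle\in J$. If $J_1,\dots,J_r$ are disjoint, the mixed factorial moment of the $Z(J_i)$ of orders $k_1,\dots,k_r$ is
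$$
\frac N{|\CA|}\,R_\CA^{(1+k_1+\dots+k_r)}(N,\alpha,J_1^{k_1}\times\dots\times J_r^{k_r})\longrightarrow\prod_i|J_i|^{k_i}.
$$
By the method of moments, the $Z(J_i)$ converge jointly to independent Poisson variables with means $|J_i|$. Among the points indexed by $\CA$, the $l$-th successor of the chosen point is at distance at most $x/N$ exactly when $Z((0,x])\ge l$. Hence the $k$ scaled spacings following that point converge in law to independent exponential variables of mean $1$. Restoring one omitted point adds one vector \eqref{gaps} and alters at most $k$ others, so restoring $o(N)$ points does not change the limit.
\end{proof}

\section{Derivation of Theorem~\ref{thm:1}}

We assume Theorems~\ref{thm:3} and~\ref{thm:4}. Write \eqref{hyp} as $|\alpha-b_j/q_j|\le q_j^{-3+\epsilon_j}$ with $0\le\epsilon_j\to0$. Since $d(q)=q^{o(1)}$, we can choose $\eta_j\to0$ with
$$
\eta_j\ge\epsilon_j+\Big(\frac{\log d(q_j)}{\log q_j}\Big)^{1/2}.
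$$
If $v_j=q_j^{o(1)}$, we also require $q_j^{\eta_j}\ge v_j$. Put $N_j=\lfloor q_j^{1-\eta_j}\rfloor$, and define $s_j$ and $\CA_j$ as in Theorem~\ref{thm:3}. Then $s_j\ge q_j^{\eta_j}\to\infty$ and $\log s_j/\log d(q_j)\to\infty$. Therefore
$$
d(q_j)^Cs_j^{-1/2}\to0\quad\text{for every }C,\qquad
N_j^3\Big|\alpha-\frac{b_j}{q_j}\Big|\le q_j^{-2\eta_j}\to0 .
$$

For each fixed $m$, Theorem~\ref{thm:3} applies once $j$ is large. With Lemma~\ref{lem:comp}(a) it shows that $R^{(m)}_{\CA_j}(N_j,\alpha,\cdot)$ is Poissonian. The sets $\CA_j$ do not depend on $m$, and $|\CA_j|\sim N_j$, so the spacings are Poissonian by Lemma~\ref{lem:comp}(b). No index is omitted if $s_j\ge v_j$. For $m=2$ we have $X=1/s_j$, so Theorem~\ref{thm:4}(a) and Lemma~\ref{lem:comp}(a) give the pair correlation of the full sequence. \qed

\section{Preliminaries on square roots modulo $q$}\label{sec:roots}

Except in Section~\ref{sec:sharp}, we now use the notation of Theorem~\ref{thm:3}. We write $D=d(q)$ and $e(x)=e^{2\pi ix}$, and $\E$ denotes the average over $t\bmod q$. The letter $C$ stands for a constant depending only on $m$, not always the same. Implied constants depend on $m$ and on the intervals involved. If $\omega(q)$ is the number of primes dividing $q$, then $2^{\omega(q)}\le D$, so a factor $C^{\omega(q)}$ is bounded by a power of $D$.

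Fix $K\ge2$ with $I\subset[1-K,K-1]^{m-1}$. We shall take $\delta_m\le\frac12$ and non-increasing in $m$. The estimates are trivial for bounded $q$, so we may assume that $10Ks<q$.

\begin{lem}\label{lem:roots}
Suppose that $bx^2\equiv t\pmod q$, and let $g=(x,v)$. Then $g^2=(t,v^2)$. The congruence $by^2\equiv t\pmod q$ has at most $D^2g$ solutions modulo $q$, and at most $D^2(1+g/s)$ solutions with $1\le y\le N$.
\end{lem}

\begin{proof}
Since $v^2\mid q$ and $(b,q)=1$, we have $(t,v^2)=(x^2,v^2)=g^2$. Hence every solution has $(y,v)=g$. Write $x=gx'$ and $y=gy'$, so that $y'^2\equiv x'^2$ modulo $q'=\tilde q(v/g)^2$. Let $p^k\,\|\,q'$. If $k=1$, there are at most two choices of $y'\bmod p$. If $k\ge2$, then $p\mid v/g$, so $p\nmid x'$, and there are at most four choices of $y'\bmod p^k$. Thus $y$ lies in at most $4^{\omega(q)}\le D^2$ classes modulo $gq'=q/g$, and both bounds follow.
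\end{proof}

For a bounded interval $J$ define
$$
\rho(t)=\#\{x\bmod q:\ bx^2\equiv t,\ (x,v)\le s\},\qquad
\rho_J(t)=\frac1s\sum_{a\in sJ\cap\Z}\rho(t+a).
$$

\begin{lem}\label{lem:rho}
We have $\rho(t)\le D^2s$ and $\rho_J(t)\ll D^3$ for all $t$. Moreover,
$$
\E\rho=1+O(D/s),\qquad \E\rho^2\le D^5,\qquad \E\big|\rho_J-|J|\big|^2\ll D^5/s .
$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:roots}, if $\rho(t)\ne0$ there is $g\mid v$ with $g\le s$, $g^2\mid t$ and $\rho(t)\le D^2g$. This gives $\rho\le D^2s$, and also
$$
\E\rho^2\le\sum_{g\mid v}\frac{D^4g^2}{g^2}\le D^5,\qquad
\rho_J(t)\ll\frac{D^2}s\sum_{g\mid v,\ g\le s}g\Big(\frac s{g^2}+1\Big)\ll D^3 .
$$
The proportion of $x\bmod q$ with $(x,v)>s$ is at most $\sum_{g\mid v,\,g>s}1/g\le D/s$, which gives the mean of $\rho$.

For the variance, consider
$$
\hat\rho(h)=\E\,\rho(t)e(-ht/q)=\frac1q\sum_{x\bmod q,\ (x,v)\le s}e(-hbx^2/q).
$$
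By M\"obius inversion, the indicator of $(x,v)\le s$ equals $\sum_{k\mid(x,v)}\lambda_k$, where $\lambda_k=\sum_{g\mid k,\,g\le s}\mu(k/g)$ satisfies $|\lambda_k|\le D$. Let $Q$ be the denominator of $h/q$ in lowest terms. For $k\mid v$, the standard bound for quadratic Gauss sums gives
$$
\Big|\frac1q\sum_{x\bmod q,\ k\mid x}e(-hbx^2/q)\Big|\le\frac1k\Big(\frac{2(Q,k^2)}Q\Big)^{1/2}\le\Big(\frac2Q\Big)^{1/2}.
$$
Hence $\hat\rho(h)\ll D^2Q^{-1/2}$. For $h\not\equiv0$, summing a geometric series gives $\hat\rho_J(h)\ll|\hat\rho(h)|\min(1,1/(s|\langle h/q\rangle|))$. Therefore
$$
\sum_{h\not\equiv0}|\hat\rho_J(h)|^2\ll D^4\sum_{Q\mid q}\frac1Q\sum_{l\ge1}\min\Big(1,\frac Q{sl}\Big)^2\ll\frac{D^5}s ,
$$
because $\sum_{l\ge1}\min(1,y/l)^2\le2y$ for all $y>0$. Finally $\hat\rho_J(0)=|J|+O(D/s)$, and Parseval's identity completes the proof.
\end{proof}

We shall also use
$$
\nu(t)=\#\{n\in\CA:\ bn^2\equiv t\bmod q\},\qquad W_K(t)=\sum_{|a|\le Ks}\nu(t+a).
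$$
By Lemma~\ref{lem:roots}, $\nu(t)\le2D^2$.

\section{Proof of Theorem~\ref{thm:4}}

We assume Theorem~\ref{thm:3}, whose proof does not use this section.

(a) Define $\nu'$ and $W'_K$ like $\nu$ and $W_K$, with $\{1,\dots,N\}\setminus\CA$ in place of $\CA$. If a tuple is counted by $R^{(m)}(N,b/q,I)$ and $t$ is within $s$ of $bn_1^2$ modulo $q$, then all the $bn_i^2$ are within $Ks$ of $t$. There are at least $s$ such $t$, and $Ns=q$. Hence
\begin{equation}\label{diff}
0\le R^{(m)}(N,b/q,I)-R^{(m)}_\CA(N,b/q,I)\le m\,\E\big[W'_K(W_K+W'_K)^{m-1}\big].
\end{equation}
Expand $W_K^m$ and group the tuples by their distinct entries. Each tuple occurs for $O(s)$ values of $t$, so Theorem~\ref{thm:3} gives
$$
\E W_K^m\ll1+\sum_{l=2}^mR^{(l)}_\CA(N,b/q,[-2K,2K]^{l-1})\ll D^C.
$$

If $\nu'(t)\ne0$, then $g^2\mid t$ for some $g\mid v$ with $g>s$. So the sum defining $W'_K(t)$ has $O(D)$ nonzero terms. By H\"older's inequality and Lemma~\ref{lem:roots},
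$$
\E (W'_K)^m\ll\frac{D^{m-1}}N\sum_{t\bmod q}\nu'(t)^m
\le\frac{D^{m-1}}N\sum_{g\mid v,\ g>s}\frac Ng\Big(\frac{2D^2g}s\Big)^{m-1}\ll D^CX .
$$
Another application of H\"older's inequality bounds \eqref{diff} by $O(D^C(X^{1/m}+X))$. Together with Theorem~\ref{thm:3} this proves (a).

(b) If $v\mid n$ and $n'\equiv n\pmod{q/v}$, then $n'^2\equiv n^2\pmod q$. Since $N\ge v^2/s\ge v$, there are at least $N/(2v)$ multiples $n_1$ of $v$ in $[1,N]$. The class of each modulo $q/v$ has at least $\lfloor v/s\rfloor$ members in $[1,N]$. Choosing $n_2,\dots,n_m$ among these, we obtain
$$
R^{(m)}(N,b/q,I)\ge\frac1{2v}\Big(\frac vs-m\Big)^{m-1}\ge2^{-m}X .
$$
This proves (b). \qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:sharp}

As in \cite{RSZ}, the clusters will come from approximants with square denominators. We place each prime approximant between two of these, so close that the two ranges of $N$ in which they produce clusters overlap. Fix $\eta$ with
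$$
\frac3{m+2}<\eta<\frac{3-\sigma}4<\frac14 .
$$

\begin{lem}\label{lem:primes}
There is an infinite sequence of primes $q$, with positive integers $\ell$ and $w$, such that
$$
q\mid w^2+\ell^2,\qquad \ell\le q^\eta,\qquad w=q^{1-\eta+o(1)}.
$$
\end{lem}

\begin{proof}
Let $Q$ be large, let $q\equiv1\pmod4$ be a prime in $(Q,2Q]$, and let $z^2\equiv-1\pmod q$. Dirichlet's approximation theorem gives $1\le\ell\le Q^\eta$ with $|\langle\ell z/q\rangle|\le Q^{-\eta}$. The integer $w=q|\langle\ell z/q\rangle|$ satisfies $1\le w\le2Q^{1-\eta}$ and $q\mid w^2+\ell^2$.

At most $Q/\log^2Q$ pairs $(\ell,w)$ have $w\le Q^{1-\eta}/\log^2Q$. Each arises from at most one $q$, since $w^2+\ell^2<Q^2$. There are $\gg Q/\log Q$ primes $q$, so one of them has $w>Q^{1-\eta}/\log^2Q$.
\end{proof}

\subsection{The number $\alpha$}
We define fractions $\alpha_j=a_j/u_j^2$, not necessarily reduced, starting from $a_1=0$ and $u_1=1$. Given $\alpha_j$, choose $(q_j,\ell_j,w_j)$ from Lemma~\ref{lem:primes}, with $q_j$ so large that $w_j>\ell_j$, $q_j\ge e^{u_j}$ and, if $j>1$, $q_j\ge q_{j-1}^4$. Put
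$$
b_j=\lfloor q_j\alpha_j\rfloor+1,\qquad c_j=b_ju_j^2-a_jq_j ,
$$
so that $0<c_j\le u_j^2$. Then set
$$
u_{j+1}=u_jw_j,\qquad a_{j+1}=\frac{b_ju_j^2w_j^2+c_j\ell_j^2}{q_j}.
$$
The last numerator is congruent to $c_j(w_j^2+\ell_j^2)\equiv0$ modulo $q_j$, so $a_{j+1}$ is an integer. We have
$$
0<\frac{b_j}{q_j}-\alpha_j\le\frac1{q_j},\qquad
0<\alpha_{j+1}-\frac{b_j}{q_j}\le\frac{\ell_j^2}{q_jw_j^2}\le q_j^{-3+4\eta+o(1)}.
$$
In particular $0<\alpha_{j+1}-\alpha_j\le2/q_j$. So $\alpha_j$ increases to a limit $\alpha$, and
\begin{equation}\label{tail}
0<\alpha-\alpha_j\le3/q_j .
\end{equation}
This limit is irrational, because $0<u_j^2\alpha-a_j\le3u_j^2e^{-u_j}\to0$. For large $j$,
$$
\Big|\alpha-\frac{b_j}{q_j}\Big|\le q_j^{-3+4\eta+o(1)}+3q_j^{-4}<q_j^{-\sigma}.
$$

\subsection{Clusters at every scale}
Put $M_j=q_j^{1-2\eta/3}$ and $\gamma=\eta/(3-2\eta)$. Given a large $N$, choose $j$ with $M_{j-1}\le N<M_j$. If $u_j\mid n$ then $n^2\alpha_j$ is an integer. If also $n^2\le q_j/(3N)$, then the fractional part of $n^2\alpha$ lies in $(0,1/N]$, by \eqref{tail}. The number of such $n\le N$ is the integer part of
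$$
\min\Big(\frac N{u_j},\ \frac1{u_j}\sqrt{\frac{q_j}{3N}}\Big).
$$
Since $u_{j-1}\le\log q_{j-1}$, we have $u_j=q_{j-1}^{1-\eta+o(1)}=M_{j-1}^{1-\gamma+o(1)}$. So the first entry is at least $N^{\gamma-o(1)}$. Since $u_j\le\log q_j$, the second entry is at least $q_j^{\eta/3-o(1)}=M_j^{\gamma-o(1)}\ge N^{\gamma-o(1)}$. Counting the $m$-tuples in this cluster gives
$$
R^{(m)}(N,\alpha,[-1,1]^{m-1})\ge N^{m\gamma-1-o(1)},
$$
and $m\gamma>1$ because $\eta>3/(m+2)$. \qed

\section{An exponential sum to an arbitrary modulus}

We return to the notation of Section~\ref{sec:roots}. For $\vec a\in\Z^m$, let $\CC(\vec a)$ be the set of $\vec x\in(\Z/q\Z)^m$ such that
\begin{equation}\label{curve}
bx_1^2-a_1\equiv\dots\equiv bx_m^2-a_m\pmod q
\end{equation}
and $(x_i,v)\le s$ for all $i$. Denoting the common value in \eqref{curve} by $t$, we have
\begin{equation}\label{size}
|\CC(\vec a)|=\sum_{t\bmod q}\ \prod_{i=1}^m\rho(t+a_i),\qquad \prod_{i=1}^m\rho(t+a_i)\le(D^2s)^m .
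\end{equation}

\begin{prop}\label{prop:sum}
Let $m\ge2$, $L=(m-1)2^{m-1}$ and $H\ge s$. Suppose that $0<|a_i-a_l|\le H$ for $i\ne l$, and that $\vec r\in\Z^m$ is nonzero with all $|r_i|\le H$. Then
$$
S:=\sum_{\vec x\in\CC(\vec a)}e\Big(\frac{\vec r\cdot\vec x}q\Big)\ll(DH)^Cq^{1-1/(4L)}.
$$
\end{prop}

We need a weak form of Konyagin's bound \cite{Ko} for polynomial congruences, which has a short proof.

\begin{lem}\label{lem:poly}
Let $P\in\Z[t]$ be nonzero, of degree at most $L$, and let $c$ be the greatest common divisor of its coefficients. The proportion of $t\bmod v$ with $v\mid P(t)$ is at most $L^{\omega(v)}(c/v)^{1/L}$.
\end{lem}

\begin{proof}
Write $P=cP_0$. If $v\mid P(t)$, then $v'\mid P_0(t)$, where $v'=v/(v,c)\ge v/c$. By the Chinese remainder theorem, it suffices to show that $p^k\mid P_0(t)$ for a proportion at most $Lp^{-k/L}$ of all $t$, whenever $k\ge1$. We may assume that $P_0$ is not constant. By Gauss's lemma, $P_0$ factors over $\overline{\mathbf Q}_p$ into at most $L$ linear factors $yt-z$ with $\max(|y|_p,|z|_p)=1$. If $t\in\Z_p$ and $|P_0(t)|_p\le p^{-k}$, then some factor has $|yt-z|_p\le p^{-k/L}<1$. This forces $|y|_p=1$. So $t$ lies in a disc of radius $p^{-k/L}$, which meets $\Z_p$ in measure at most $p^{-k/L}$.
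\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Fix an index $j$ with $r_j\ne0$.

\smallskip
\emph{Case 1: $v\ge q^{1/4}$.} Let $w_i(\vec x)=\prod_{l\ne i}x_l$. For $\lambda\bmod v$, consider the map
$$
\vec x\longmapsto\vec x+\lambda\frac qv\,\vec w(\vec x).
$$
Since $v\mid q/v$, it leaves $\vec x\bmod v$ unchanged. It therefore preserves each $(x_i,v)$, and the map with parameter $-\lambda$ is its inverse. Since $q\mid(q/v)^2$, it adds the same amount $2\lambda(q/v)x_1\cdots x_m$ to every $x_i^2$. So it permutes $\CC(\vec a)$. Making this substitution in $S$ and averaging over $\lambda$, we find
\begin{equation}\label{stat}
|S|\le\#\{\vec x\in\CC(\vec a):\ \vec r\cdot\vec w(\vec x)\equiv0\bmod v\}.
\end{equation}

Let $y_1,\dots,y_m$ be indeterminates. Changing the sign of any $y_l$ permutes the factors of the product
$$
\prod_{\epsilon\in\{\pm1\}^m}\ \sum_{i=1}^m\epsilon_ir_iw_i(\vec y).
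$$
Hence this product equals $F(y_1^2,\dots,y_m^2)$ for a form $F$ of degree $L$ with integer coefficients. Put $P(t)=F(t+a_1,\dots,t+a_m)$. If $\vec x$ is counted in \eqref{stat} and $t$ is the common value in \eqref{curve}, then
$$
P(t)\equiv b^LF(x_1^2,\dots,x_m^2)\equiv0\pmod v .
$$
When $y_j=0$, only the term $i=j$ survives in each factor. Therefore
$$
|P(-a_j)|=|r_j|^{2^m}\prod_{l\ne j}|a_l-a_j|^{2^{m-1}}.
$$
This is a positive integer not exceeding $H^{(m+1)2^{m-1}}\le H^{3L}$. So $P\ne0$, and Lemma~\ref{lem:poly} applies with $c\le H^{3L}$. Each $t\bmod q$ accounts for at most $(D^2s)^m$ points, by \eqref{size}. Thus
$$
|S|\le(D^2s)^m\,q\,L^{\omega(q)}H^3v^{-1/L}\ll(DH)^Cq^{1-1/(4L)}.
$$

\smallskip
\emph{Case 2: $v<q^{1/4}$.} The product of the prime powers $p^k\,\|\,q$ with $k\ge2$ is at most $v^3$. So the primes $p\,\|\,q$ have product exceeding $q^{1/4}$. Let $q_0$ be the product of those among them which do not divide $2r_j\prod_{i<l}(a_i-a_l)$. Then $q_0\ge q^{1/4}H^{-m^2}$ and $(q_0,v)=1$.

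We use the following consequence of Weil's theorem, obtained in \cite[Section 9]{RSZ} from \cite[Theorem 6]{Bo}. Let $p\nmid2b$ be prime, let the $a_i$ be distinct modulo $p$, and let $\vec r\,'\not\equiv0\pmod p$. Then the sum of $e(\vec r\,'\cdot\vec x/p)$ over the solutions of \eqref{curve} modulo $p$ is $O_m(\sqrt p)$.

By the Chinese remainder theorem, $S$ is a product of such sums, one for each $p\mid q_0$, and of a sum to the modulus $q/q_0$. The latter has at most $(D^2s)^mq/q_0$ terms, by Lemma~\ref{lem:roots} applied to that modulus, which has the same square part $v^2$. Hence
$$
|S|\le(D^2s)^m\,C^{\omega(q)}\,q\,q_0^{-1/2}\ll(DH)^Cq^{7/8}.
$$
This suffices, since $L\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:3}}

The number of $n\le N$ outside $\CA$ is at most $\sum_{g\mid v,\,g>s}N/g\le DN/s$, which is the first assertion. For the second, write
$$
N\,R^{(m)}_\CA(N,b/q,I)=T_m(I)+U_m(I),
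$$
where $T_m$ counts the tuples whose residues $bn_i^2\bmod q$ are distinct, and $U_m$ counts the rest.

\subsection{Distinct residues}
Let $\sum^*$ denote summation over the $\vec a\in\Z^m$ with distinct entries, $a_1=0$ and $(a_2,\dots,a_m)\in sI$. Then
$$
T_m(I)=\sideset{}{^*}\sum_{\vec a}\#\{\vec x\in\CC(\vec a):\ 1\le x_1,\dots,x_m\le N\}.
$$
The inner condition says that $\vec x/q$ lies in the box $[1/q,(N+1)/q)^m$, of volume $s^{-m}$. By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}, for any positive integer $H$ the inner count is
$$
\frac{|\CC(\vec a)|}{s^m}+O\Bigg(\frac{|\CC(\vec a)|}H+\sum_{0<\max|r_i|\le H}\Big|\sum_{\vec x\in\CC(\vec a)}e\Big(\frac{\vec r\cdot\vec x}q\Big)\Big|\Bigg).
$$
Take $H=\lceil2Ks^{2m+1}\rceil$. By \eqref{size} and Proposition~\ref{prop:sum}, the error is
$$
\ll D^Cq\big(s^{-m-1}+s^Cq^{-1/(4L)}\big)\ll D^Cq\,s^{-m-1},
$$
provided that $s\le q^{\delta'_m}$, where $\delta'_m>0$ depends only on $m$. There are $O(s^{m-1})$ vectors $\vec a$, so
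\begin{equation}\label{main}
\frac{T_m(I)}N=\frac1{s^{m-1}}\sideset{}{^*}\sum_{\vec a}\E\prod_{i=1}^m\rho(t+a_i)+O\Big(\frac{D^C}s\Big).
\end{equation}

We may drop the requirement that the entries of $\vec a$ be distinct. Indeed, if $a_i=a_l$ with $i\ne l$, translate $t$ by $a_i$ and sum over the $m-2$ remaining differences $a_k-a_i$. By Lemma~\ref{lem:rho}, such terms contribute
$$
\ll\frac1s\,\E\big[\rho^2\,\rho_{[-2K,2K]}^{\,m-2}\big]\ll\frac{D^C}s .
$$
The main term in \eqref{main} then becomes $\E[\rho\,\rho_{I_2}\cdots\rho_{I_m}]$. Replace the factors $\rho_{I_i}$ by $|I_i|$ one at a time. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:rho}, each replacement costs
$$
\ll D^C(\E\rho^2)^{1/2}\Big(\E\big|\rho_{I_i}-|I_i|\big|^2\Big)^{1/2}\ll D^Cs^{-1/2}.
$$
Since $\E\rho=1+O(D/s)$, we conclude that
\begin{equation}\label{T}
T_m(I)=N\vol(I)+O(D^CNs^{-1/2})\qquad(s\le q^{\delta'_m}).
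\end{equation}

\subsection{Repeated residues}
Set $\delta_m=\min(\frac12,\delta'_2,\dots,\delta'_{2m})$, so that \eqref{T} holds at all levels up to $2m$. We claim that
\begin{equation}\label{mom}
\sum_{t\bmod q}\nu(t)W_{2K}(t)^{l-1}\ll D^CN\qquad(1\le l\le2m).
\end{equation}
The left side counts the $l$-tuples from $\CA$, repetitions allowed, whose residues all lie within $2Ks$ of the first. Keep only the first entry having each residue. What remains is either a single element of $\CA$, or a tuple counted by $T_k([-2K,2K]^{k-1})$ for some $2\le k\le l$. By \eqref{T} there are $O(D^CN)$ possibilities for it. Since $\nu\le2D^2$, there are $O(D^C)$ ways to restore the other entries. This proves \eqref{mom}.

Next, suppose that $1\le n'<n\le N$ and $n^2\equiv n'^2\pmod q$. With $k=(n-n',q)$ we have $k\mid n-n'$ and $(q/k)\mid n+n'$. Both numbers are positive, so
\begin{equation}\label{pairs}
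\sum_{t\bmod q}\nu(t)(\nu(t)-1)\le2\sum_{k\mid q}\frac Nk\cdot\frac{2Nk}q=\frac{4DN}s .
\end{equation}

In a tuple counted by $U_m(I)$, two distinct entries have the same residue $t$, and all the other residues lie within $2Ks$ of $t$. By the Cauchy--Schwarz inequality, \eqref{pairs} and \eqref{mom},
\begin{align*}
U_m(I)&\le m^2\sum_t\nu(t)(\nu(t)-1)W_{2K}(t)^{m-2}\\
&\le m^2\Big(\sum_t\nu(t)(\nu(t)-1)\Big)^{1/2}\Big(2D^2\sum_t\nu(t)W_{2K}(t)^{2m-4}\Big)^{1/2}\\
&\ll D^CNs^{-1/2}.
\end{align*}
Adding this to \eqref{T} proves Theorem~\ref{thm:3}. \qed

\end{document}
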